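# The Gan–Li theorem from two mapping cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Li bounded the generation and presentation degrees of the homology of a complex of FI-modules linearly in terms of its FI-hyperhomology. They deduced a linear stable range for congruence subgroups. We give a short proof, with slightly better constants, that does not use the Church–Ellenberg regularity theorem. One mapping cone bounds the generators by induction. A second mapping cone reduces the bound on relations to the bound on generators.

## 1. Introduction

### Definitions

Fix a commutative ring $\Bbbk$. An *FI-module* $V$ is a functor $S\mapsto V_S$ from finite sets and injections to $\Bbbk$-modules. Write $V_n$ for its value on $[n]=\{1,\dots,n\}$, and put $V_n=0$ for $n<0$. Let $\deg V=\sup\{n: V_n\ne0\}$, with $\deg 0=-1$.

We write $Q$ for the right exact functor $H_0^{\mathrm{FI}}$ of minimal generators:
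$$
(QV)_S=\operatorname{coker}\Big(\bigoplus_{s\in S}V_{S\setminus s}\longrightarrow V_S\Big). \tag{1}
$$
Its left derived functors are denoted $H_i^{\mathrm{FI}}$, and $t_i(V)=\deg H_i^{\mathrm{FI}}(V)$.

A *complex* means a bounded-below chain complex of FI-modules. The homology FI-modules of a complex $X$ are denoted $H_kX$. Its *FI-hyperhomology* is
$$\mathbb H_k(X)=H_k(QP),$$
where $P\to X$ is a quasi-isomorphism from a complex of projectives. Like any hyper-derived functor, $\mathbb H_*$ is invariant under quasi-isomorphism and has a long exact sequence for mapping cones. Put $\mathbf t_k=\mathbf t_k(X)=\deg\mathbb H_k(X)$.

### Results

**Theorem 1.** *For every complex $X$ and every integer $k$,*

*(a)* $\ t_0(H_kX)\le\max\{-1,\ 2\mathbf t_k\}$,

*(b)* $\ t_1(H_kX)\le 2\max\{\mathbf t_k+1,\ \mathbf t_{k+1}\}$.

Since $\mathbf t_k\ge-1$, this contains the main theorem of Gan and Li [GL, Theorem 5], which states that
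$$
t_0(H_kX)\le 2\mathbf t_k+1,\qquad t_1(H_kX)\le 2\max\{\mathbf t_k,\mathbf t_{k+1}\}+2 .
$$

For a two-sided ideal $I$ of a ring $R$, let $\mathrm{GL}_S(R,I)$ be the kernel of $\mathrm{GL}_S(R)\to\mathrm{GL}_S(R/I)$.

**Theorem 2.** *Let $R$ satisfy Bass's condition $\mathrm{SR}_{d+2}$ with $d\ge0$, let $I$ be a proper two-sided ideal, and let $A$ be an abelian group. For all $k,n\ge0$ and $N\ge 4k+2d+4$, the canonical map*
$$
\operatorname*{colim}_{S\subseteq[n],\ |S|\le N}H_k(\mathrm{GL}_S(R,I);A)\longrightarrow H_k(\mathrm{GL}_n(R,I);A)
$$
*is an isomorphism.*

The case $N=4k+2d+6$ is [GL, Theorem 1].

### Previous work

For congruence subgroups, Putman [P] and Church–Ellenberg [CE] obtained ranges exponential in $k$. Church, Miller, Nagpal and Reinhold [CMNR] bounded the relevant hyperhomology linearly and deduced a quadratic range. They asked whether a linear bound on hyperhomology gives a linear bound on presentation degree. Gan and Li [GL] proved that it does.

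The best constants I know are due to Bahran [B, Theorem E], who runs the Gan–Li argument with a sharpened regularity theorem. He obtains the bound in (a), and the bound in (b) lowered by one. He has further improvements when the bounds on the $\mathbf t_k$ strictly increase, and these allow $N=4k+2d+1$ in Theorem 2 for $k\ge1$. Guès [Gu, Theorem 2.2] gives a version of the Gan–Li theorem for spectra.

The simplest earlier proof that I know is that of [GL], with its first stage supplied by [C]. It has three stages.

1. One proves the Church–Ellenberg regularity theorem, $t_i(V)\le t_0(V)+t_1(V)+i-1$. The cases $i=2,3$ are needed. Church's short proof [C] is an induction using a two-row spectral sequence and the Koszul complex for FI-homology.
2. One deduces bounds for kernels of maps between projective FI-modules [GL, Corollary 4].
3. One writes the differential of a projective replacement of $X$ as a triangular matrix. Two descending inductions then move cycles and bounding chains into summands of low degree [GL, Lemmas 6–8].

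### What is new

The contribution is the proof, which uses none of these three stages. It rests on two observations.

* The bound (a) can be proved by itself, by induction along the cone of $X\to\Sigma X$. The induction involves only generators, and only one homological degree $k$.
* The bound (b) follows formally from (a), applied to a second cone.

The proof uses no spectral sequence, no Koszul complex, and no group $H_i^{\mathrm{FI}}(V)$ with $i\ge2$. Sections 2 and 3 contain all of it and assume only basic homological algebra. For Theorem 2 we also quote the hyperhomology estimate of [CMNR], exactly as Gan and Li do. The optional Section 5 lowers (b) by one, to match Bahran's general bound.

The tools in Section 2 are known. The shift and derivative are used in [CEFN, CE], and $L$ is the negative-one shift of [CEFN, G2]. The first identity in (2) appears in [C], and its version for complexes in [CMNR, §2.3]. Induction along the derivative comes from proofs of the regularity theorem [LY, C, G1]. So does the use of the fact that non-bijections kill $\ker(V\to\Sigma V)$.

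## 2. Two standard functors

Call an FI-module *null* if every non-bijective injection acts on it by zero. By (1), $QW$ is null for every $W$, and

$$\text{every null quotient of }W\text{ is a quotient of }QW. \tag{$\star$}$$

Define exact functors $\Sigma$ and $L$ by
$$
(\Sigma V)_S=V_{S\sqcup\{*\}},\qquad (LV)_S=\bigoplus_{s\in S}V_{S\setminus s}.
$$
On $LV$, an injection $f\colon S\to T$ maps the summand indexed by $s$ to the summand indexed by $f(s)$, using the restriction of $f$. Inclusions of sets induce natural maps
$$
\iota\colon V\to\Sigma V,\qquad \varepsilon\colon LV\to V .
$$
The cokernel of $\varepsilon$ is $QV$. The cokernel of $\iota$ is the *derivative* $DV$. The kernel of $\iota$ is null, because every non-bijective injection out of $S$ factors through $S\subset S\sqcup\{*\}$.

There are natural identifications
$$
(QDV)_n=(QV)_{n+1}\quad(n\ge0),\qquad\qquad QLV=LQV. \tag{2}
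$$
In the first, both sides are $V_{[n]\sqcup\{*\}}$ modulo the images from all subsets that omit one point. In the second, both sides take the value $\bigoplus_{s\in S}\big(V_{S\setminus s}/\sum_{t\ne s}\operatorname{im}V_{S\setminus\{s,t\}}\big)$ on $S$.

For a complex $X$, put $\Delta X=\operatorname{Cone}(\iota\colon X\to\Sigma X)$.

**Lemma 3.** *For every complex $X$, every $k$, and every $n\ge0$,*
$$
\mathbb H_k(X)_0\cong(H_kX)_0,\qquad 
\mathbb H_k(\Delta X)_n\cong\mathbb H_k(X)_{n+1},\qquad 
\mathbb H_k(LX)\cong L\,\mathbb H_k(X).
$$

*Proof.* The first isomorphism holds because $(QV)_0=V_0$.

The projective FI-modules are the summands of direct sums of the representable modules $F^m\colon S\mapsto\Bbbk[\operatorname{Inj}([m],S)]$. Sort the injections $[m]\to S\sqcup\{*\}$ by which element, if any, maps to $*$. This shows that $\iota$ is injective on $F^m$ and that $DF^m\cong(F^{m-1})^{\oplus m}$, with $DF^0=0$. Sorting the injections $[m+1]\to S$ by the image of $m+1$ gives $LF^m\cong F^{m+1}$. Thus $\iota$ is injective on projectives, and $D$ and $L$ preserve projectives.

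Since $\Sigma$ and $L$ are exact, we may replace $X$ by a complex $P$ of projectives. Then $\Delta P\to DP$ is a quasi-isomorphism, because $\iota$ is injective. Hence $\mathbb H_k(\Delta P)=H_k(QDP)$ and $\mathbb H_k(LP)=H_k(QLP)$. Now apply (2). ∎

## 3. Proof of Theorem 1

Write $V=H_kX$. In each part we may assume that the asserted bound is finite.

### (a) Generators

We prove the following statement for all complexes $X$ and all integers $a$, including negative ones:
$$
\text{if }\ \mathbb H_k(X)_m=0\ \text{ for all } m>a,\quad\text{then }\ (QV)_n=0\ \text{ for all } n>2a. \tag{3}
$$
Part (a) is the case $a=\mathbf t_k$.

We use induction on $n$, for all $X$ and $a$ at once. There is nothing to prove for $n<0$. If $n=0$, then $a<0$, so $V_0\cong\mathbb H_k(X)_0=0$.

Let $n\ge1$ and $n>2a$. Put $W=H_k(\Delta X)$. The long exact homology sequence of the cone gives
$$
0\to DV\to W\to K\to0,\qquad K=\ker(\iota\colon H_{k-1}X\to\Sigma H_{k-1}X). \tag{4}
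$$
By Lemma 3, $\Delta X$ satisfies the hypothesis of (3) with $a-1$ in place of $a$. Since $n-2>2(a-1)$, the induction hypothesis shows that $QW$ vanishes in degrees $n-2$ and $n-1$.

The module $K$ is null, so by $(\star)$ it also vanishes in these two degrees. Thus $DV\to W$ is an isomorphism in degrees $n-2$ and $n-1$. By (1), these are the only degrees involved in $Q(-)_{n-1}$. Therefore
$$
(QV)_n=(QDV)_{n-1}\cong(QW)_{n-1}=0 .
$$

### (b) Relations

Let $Y=\operatorname{Cone}(\varepsilon\colon LX\to X)$. Since $L$ is exact, the long exact homology sequence gives a surjection
$$
H_{k+1}Y\twoheadrightarrow\ker(\varepsilon\colon LV\to V).
$$
Choose an exact sequence $0\to U\to F\to V\to0$ with $F$ projective. The map $\varepsilon$ sends the exact sequence $0\to LU\to LF\to LV\to0$ to this one. The snake lemma gives a surjection of FI-modules
$$
\ker(\varepsilon\colon LV\to V)\twoheadrightarrow\ker(QU\to QF)=H_1^{\mathrm{FI}}(V).
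$$
So $H_1^{\mathrm{FI}}(V)$ is a quotient of $H_{k+1}Y$. It is null, being a submodule of $QU$. By $(\star)$,
$$
t_1(V)\le t_0(H_{k+1}Y).
$$

By Lemma 3, the long exact hyperhomology sequence of the cone contains
$$
\mathbb H_{k+1}(X)\to\mathbb H_{k+1}(Y)\to L\,\mathbb H_k(X).
$$
Hence $\mathbf t_{k+1}(Y)\le b$, where $b=\max\{\mathbf t_{k+1}(X),\ \mathbf t_k(X)+1\}\ge0$. Part (a), applied to $Y$, gives $t_0(H_{k+1}Y)\le2b$. This completes the proof of Theorem 1. ∎

## 4. Congruence subgroups

We use the following published estimate.

> **[CMNR, Proposition 5.4].** Under the hypotheses of Theorem 2, let $X$ be the complex of FI-modules over $\mathbb Z$ whose value on $S$ is the bar complex $C_\bullet(\mathrm{GL}_S(R,I);A)$. Then $\mathbf t_k(X)\le 2k+d$ for all $k\ge0$.

*Proof of Theorem 2.* The FI-module $V=H_kX$ is $S\mapsto H_k(\mathrm{GL}_S(R,I);A)$. Theorem 1 gives
$$
t_0(V)\le4k+2d,\qquad t_1(V)\le 4k+2d+4 .
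$$
It remains to see that $t_0(V),t_1(V)\le N$ implies $\operatorname{colim}_{S\subseteq[n],\,|S|\le N}V_S\cong V_n$. This is [CE, Theorem C]. We recall the standard argument.

Choose an exact sequence $0\to U\to F\to V\to0$ in which $F$ is a direct sum of modules $F^m$ with $m\le N$. The exact sequence $H_1^{\mathrm{FI}}(V)\to QU\to QF$ gives $t_0(U)\le N$. So $V$ is the cokernel of a map between two such direct sums.

Colimits commute with sums and cokernels, so it suffices to treat $V=F^m$ with $m\le N$. The diagram is then a direct sum over the injections $f\colon[m]\to[n]$. The summand for $f$ is $\Bbbk$ on the sets containing $\operatorname{im}f$ and zero elsewhere. Its colimit is $\Bbbk$, because $\operatorname{im}f$ belongs to the indexing poset and is the least such set. The total colimit is therefore $(F^m)_n$. ∎

## 5. Complement: the last degree, and higher syzygies

This section is not needed for Theorems 1 and 2. Combining (3) with Church's exact sequence [C] lowers (b) by one and bounds every $t_i$.

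**Proposition 4.** *Let $a$ be an integer. Suppose that $\mathbb H_k(X)_m=0$ for $m>a$ and $\mathbb H_{k+1}(X)_m=0$ for $m>a+1$. Then $H_i^{\mathrm{FI}}(H_kX)_n=0$ for all $i\ge1$ and $n>2a+i$.*

In particular $t_1(H_kX)\le\max\{2\mathbf t_k+1,\ 2\mathbf t_{k+1}-1\}$, as in [B, Theorem E].

*Proof.* Regard an FI-module $U$ as a complex in homological degree $0$. Iterating Lemma 3 gives $H_j^{\mathrm{FI}}(U)_n\cong(H_j\Delta^nU)_0$. The complex $\Delta^nU$ lies in homological degrees $0,\dots,n$, and its $j$-th term is a direct sum of copies of $\Sigma^{n-j}U$. Hence
$$
U_{n-j}=0\quad\Longrightarrow\quad H_j^{\mathrm{FI}}(U)_n=0. \tag{5}
$$

We use induction on $n$, for all $X$ and $a$. The case $n=0$ follows from (5), since $i\ge1$. Let $n\ge1$ and $n>2a+i$. Keep the notation $V,W,K$ of (4), and put $K'=\ker(\iota\colon V\to\Sigma V)$.

The modules $K$ and $K'$ are null quotients of $H_k\Delta X$ and $H_{k+1}\Delta X$ respectively. By Lemma 3, (3) and $(\star)$, the module $K$ vanishes in degrees above $2a-2$, and $K'$ vanishes in degrees above $2a$.

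The two-term complex $\Delta V$ has the subcomplex $K'$ in homological degree $1$, and the quotient is quasi-isomorphic to $DV$. With Lemma 3, this gives the first exact sequence below. The second comes from (4).
$$
H^{\mathrm{FI}}_{i-1}(K')_{n-1}\to H^{\mathrm{FI}}_i(V)_n\to H^{\mathrm{FI}}_i(DV)_{n-1},
$$
$$
H^{\mathrm{FI}}_{i+1}(K)_{n-1}\to H^{\mathrm{FI}}_i(DV)_{n-1}\to H^{\mathrm{FI}}_i(W)_{n-1}.
$$
Both left-hand terms vanish by (5), because $n-i>2a$ and $n-i-2>2a-2$. So $H_i^{\mathrm{FI}}(V)_n$ embeds in $H_i^{\mathrm{FI}}(W)_{n-1}$. This group is zero by the induction hypothesis for $\Delta X$ and $a-1$. ∎
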